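\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rdist}{\textsf{rdist}}
\newcommand{\dist}{\textsf{dist}}
\newcommand{\depth}{\textsf{depth}}
\newcommand{\gcut}{G^{\textsf{cut}}}
\newcommand{\rcut}{R^{\textsf{cut}}}
\newcommand{\gsmall}{G^{\textsf{small}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A Simple Algorithm for the Planar Disjoint Paths Problem\\ in $2^{O(k^2)}n$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsf{Planar Disjoint Paths} problem asks for vertex-disjoint paths joining $k$ given pairs of vertices in an $n$-vertex planar graph. Cho, Oh and Oh [SODA 2023] solved it in $2^{O(k^2)}n$ time. In this paper, we give a short proof of their theorem. Our algorithm uses breadth-first searches and augmenting paths to produce $2^{O(k^2)}$ instances with $2^{O(k)}$ vertices each, and passes them to Schrijver's $n^{O(k)}$-time algorithm. The main step is a fractional-flow argument: paths crossing many concentric cycles can be rotated at will unless they saturate a cut.
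\end{abstract}

\section{Introduction}
In this paper, we revisit the \textsf{Planar Disjoint Paths} problem. Its input is an undirected planar graph $G$ on $n$ vertices together with vertex pairs $(s_1,t_1),\ldots,(s_k,t_k)$. The task is to join each $s_i$ to $t_i$ by a path so that no two paths share a vertex. The problem is NP-complete~\cite{lynch}, but it is fixed-parameter tractable in $k$, even without planarity~\cite{rs13}.

For planar graphs, Schrijver~\cite{schrijver} gave an $n^{O(k)}$-time algorithm, and Reed~\cite{reed} described one that takes linear time for each fixed $k$. Building on the irrelevant vertex theorem of Adler et al.~\cite{adler}, Lokshtanov et al.~\cite{lok} reached $2^{O(k^2)}n^{O(1)}$. Cho, Oh and Oh~\cite{cho} then obtained $2^{O(k^2)}n$. Their proof combines a linear-time treewidth reduction, an enumeration of homotopy classes, and a faster implementation of Schrijver's homology algorithm. The recent extension to surfaces by Cho, Oh and Wiederrecht~\cite{cow} builds on the same machinery.

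W{\l}odarczyk and Zehavi~\cite{wz} found a second route: shrink the graph to $2^{O(k)}$ vertices, and use Schrijver's algorithm as a black box. Their running time is $2^{O(k^2)}n^{O(1)}$. We show that this route can be followed in linear time, with short proofs of all steps. This gives a new proof of the main theorem of~\cite{cho}, which uses no result of~\cite{cho,lok,wz}.

\begin{theorem}\label{thm:main}
There is a deterministic $2^{O(k^2)}n$-time algorithm that, given an instance of \textsf{Planar Disjoint Paths}, returns the required paths or reports that they do not exist.
\end{theorem}

\section{Preliminaries}
We write $T=\{(s_1,t_1),\ldots,(s_k,t_k)\}$. The vertices in these pairs are the \emph{terminals}, and a solution is a \emph{$T$-linkage}. After routine linear-time preprocessing, $G$ is simple, connected and embedded in the plane, and the $2k$ terminals are distinct. ``Disjoint'' always means vertex-disjoint. Besides textbook facts on flows, planarity and treewidth, we use two theorems.

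\begin{theorem}[{\cite[Theorem 1]{adler}}]\label{thm:adler}
Let $H$ be a planar graph of treewidth at least $82k^{3/2}2^k$, with a set $T$ of $k$ terminal pairs. Then $H$ has a vertex $v$ such that if $H$ has a $T$-linkage, it has one avoiding $v$.
\end{theorem}

\begin{theorem}[\cite{schrijver}]\label{thm:schrijver}
In a planar graph with $n$ vertices and a set $T$ of $k$ terminal pairs, one can find a $T$-linkage, or decide that there is none, in $n^{O(k)}$ time.
\end{theorem}

Throughout the paper we use the following two numbers, both of which are $2^{O(k)}$:
\[
w=2\lceil 82k^{3/2}2^k\rceil+1 \qquad\text{and}\qquad L=w^2+4w .
\]

\subsection{Radial Curves}
A \emph{radial curve} meets the graph only at vertices. Its \emph{complexity} is the number of vertices on it, including its ends. A \emph{noose} is a simple closed radial curve. The \emph{radial distance} $\rdist(u,v)$ is the least complexity of a radial curve from $u$ to $v$. Deleting edges never increases it.

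A \emph{corner} is an occurrence of a vertex on the boundary walk of a face. The \emph{radial graph} of a connected plane graph has a node for every vertex, a node inside every face, and an edge for every corner. It is a connected bipartite plane graph of linear size, and its paths represent the radial curves.

\subsection{Two Facts about Plane Graphs}
Let $A$ be a closed annulus whose boundary crosses no edge. A path \emph{traverses} $A$ if it lies in $A$ and joins the two boundary curves. A closed curve goes \emph{around} $A$ if it lies in the interior of $A$ and separates the two boundary curves. The first fact is the usual planar companion of Menger's theorem.

\begin{observation}\label{obs:noose}
If a set $X$ of vertices in the interior of $A$ meets every path traversing $A$, then some noose around $A$ has all its vertices in $X$. It can be found in linear time.
\end{observation}

Indeed, contract the two sides of $A$ to two vertices, and choose a minimal edge cut between them among the edges incident to $X$. Slide the dual cycle of this cut along its edges onto $X$, and take a simple closed subcurve that still goes around $A$.

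For the second fact, let a graph be drawn in a disk or a strip so that it meets the boundary only at vertices. For a set $U$ of faces, let $\partial U$ be the set of edges with exactly one side in $U$. Turning around a vertex shows the following.

\begin{observation}\label{obs:parity}
A vertex has odd degree in $\partial U$ if and only if it lies on the boundary and exactly one of the two boundary arcs next to it belongs to a face of $U$.
\end{observation}

\section{Overview}
In this section, we recall the approach of~\cite{wz}, which is the closest to ours, and explain what we change.

\subsection{Sketch of~\cite{wz} and Obstacles to Linear Time}
W{\l}odarczyk and Zehavi start from a graph whose treewidth has been reduced to $2^{O(k)}$. They delete irrelevant edges until the terminals are radially close to each other. Such an edge is found among many concentric cycles, and the analysis depends on whether the paths crossing these cycles can saturate a cut. Then they cut the plane open along a small radial tree through the terminals, and compress the resulting disk using the cut criterion of Robertson and Seymour~\cite{rs6}. For a simple linear-time algorithm there are two main obstacles: the treewidth has to be reduced first, and the edges are deleted one at a time.

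\subsection{Our Methods}
We keep this outline and its case distinction. However, we never reduce the treewidth, and Theorem~\ref{thm:adler} appears only in the analysis. We also delete the edges all at once, at the price of branching.

\paragraph{Bringing the Terminals Together.}
In Section~\ref{sec:rings}, one breadth-first search finds at most $4k$ sequences of concentric cycles, called rings, which account for all large radial distances between terminals. In the middle of each ring, we keep one family of disjoint paths and delete all other edges. The ring can then be crossed by a short radial curve. In Section~\ref{sec:shortcuts}, we show that it suffices to try fewer than $2w$ families per ring.

Suppose that a solution crosses the ring $p$ times. If there is a cut of size $p$ near each end of the ring, only the cyclic shift between the two cuts matters, and we try all shifts. Otherwise, there is a flow of value $p$ that leaves a $1/(p+1)$ fraction of the capacity of many cycles unused. Sending this fraction around the cycles produces any desired shift modulo $p$. Section~\ref{sec:flows} shows how to round such a flow to disjoint paths.

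\paragraph{Shrinking the Graph.}
In Section~\ref{sec:close}, we cut along a small radial tree, keep a shortest radial curve between every two boundary nodes, and replace everything else by grids. The result has $2^{O(k)}$ vertices, so Theorem~\ref{thm:schrijver} solves it in $2^{O(k^2)}$ time.

\paragraph{Origins of the Tools.}
Rings, visitors and rerouting along precomputed paths appear in~\cite{cygan,lok,cho}, and the layers are those of Baker~\cite{baker}. Lemma~\ref{lem:tame} is a version of the cheap-linkage arguments in~\cite{adler,gst,cho}. Describing planar flows by labels on faces goes back at least to Hassin~\cite{hassin}, and it underlies~\cite{schrijver}. Flows with a prescribed winding number are studied in~\cite{cdv}, and a linear-time algorithm for disjoint paths in an annulus is given in~\cite{rww}. Lemmas~\ref{lem:extend} and~\ref{lem:lift} reprove the disk criterion of~\cite{rs6} by the folklore extension of non-expanding maps into trees. We have not seen the fractional rotation argument, or the one-step deletion it allows, in earlier work on this problem.

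\section{Grouping the Layers into $O(k)$ Rings}\label{sec:rings}
In this section, we locate the parts of $G$ that keep the terminals apart. A \emph{ring} is a sequence $\langle C_1,\ldots,C_\ell\rangle$ of disjoint cycles, each in the interior of the previous one, such that
\begin{itemize}
\item no terminal lies in the closed annulus between $C_1$ and $C_\ell$, and
\item for $j<\ell$, every vertex of $C_{j+1}$ shares a face with a vertex of $C_j$.
\end{itemize}
Thus every vertex of $C_j$ is the start of an \emph{outward curve}: a radial curve with exactly one vertex on each of $C_j,C_{j-1},\ldots,C_1$ and no other vertex. A ring is \emph{long} if $\ell>2L$. A \emph{shortcut} for a long ring is a set $D$ of edges drawn strictly between $C_1$ and $C_\ell$ such that, in $G-D$, every vertex of $C_\ell$ is within radial distance $3L$ of some vertex of $C_1$.

\begin{lemma}\label{lem:rings}
In $k^{O(1)}n$ time, we can compute at most $4k$ long rings, occupying disjoint annuli, with the following property. After one shortcut of each ring is deleted, any two terminals are at radial distance $O(kL)$.
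\end{lemma}
\begin{proof}
Let the layer $V_i$ consist of the vertices on the outer face of $G-(V_1\cup\cdots\cup V_{i-1})$. Every vertex of $V_{i+1}$ shares a face of $G$ with a vertex of $V_i$. The graph $G[V_i]$ is outerplane, so each of its bounded faces is the interior of a cycle. Earlier layers lie in its outer face, and later layers lie in its bounded faces.

For a terminal $t\in V_d$ and $i<d$, let $C_i(t)$ be the cycle bounding the face of $G[V_i]$ that contains $t$. These cycles are disjoint and nested. The only vertices of $V_i$ on or inside $C_i(t)$ are those on it. Hence each vertex of $C_{i+1}(t)$ shares a face with a vertex of $C_i(t)$, and $t$ shares a face with a vertex of $C_{d-1}(t)$. We obtain the layers by a breadth-first search of the radial graph from the outer face. The search path to $t$ identifies the faces bounded by the cycles $C_i(t)$, which we trace in $O(n)$ time per terminal.

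The interiors of any two cycles $C_i(t)$ and $C_j(t')$ are nested or disjoint. Group the cycles by the set of terminals in their interior. These sets form a laminar family, so there are at most $4k$ groups. Each group has the form $C_a(t),C_{a+1}(t),\ldots,C_b(t)$. The region inside $C_a(t)$ but not inside $C_b(t)$ contains no terminal, and these regions are disjoint for different groups. So dropping the first cycle of each group leaves rings in disjoint annuli. We output the long ones.

Now delete the shortcuts. Starting at a terminal $t$, we reach the outer face by passing the at most $2k$ groups that enclose $t$. We pass a long ring by the definition of a shortcut, and any other ring by an outward curve. Each group costs at most $3L+1$ vertices.
\end{proof}

\section{Shifts of Flows in an Annulus}\label{sec:flows}
In this section, $H$ is a graph drawn in a closed annulus. It meets one boundary curve in exactly $p\ge1$ vertices, the \emph{sources}, and the other in exactly $p$ vertices, the \emph{sinks}. A \emph{linkage} is a set of $p$ disjoint source--sink paths. A \emph{flow} is a nonnegative combination of directed source--sink paths and directed cycles, in which the paths have total weight $p$ and every vertex carries weight at most one.

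Unroll the annulus into an infinite horizontal strip with the sources at the bottom, and let $\tau$ be the translation by one turn to the right. Number the copies of the sources $a_i$ and the copies of the sinks $b_i$, for $i\in\mathbb Z$, from left to right. By planarity, a linkage joins $a_i$ to $b_{i+\sigma}$ for all $i$, for some integer $\sigma$ called its \emph{shift}. The pairs that it joins in the annulus depend only on $\sigma \bmod p$.

\paragraph{Height Functions.}
Let $\alpha_i$ be the face of the unrolled graph containing the boundary arc from $a_i$ to $a_{i+1}$. Define $\beta_i$ in the same way for $b_i$ and $b_{i+1}$. For a real number $\sigma$, a \emph{height function of shift $\sigma$} is a real function $f$ on the faces of the unrolled graph such that
\begin{itemize}
\item[(H1)] $f(\tau F)=f(F)+p$ for every face $F$,
\item[(H2)] $|f(F)-f(F')|\le1$ whenever $F$ and $F'$ are incident to a common vertex, and
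\item[(H3)] $f(\alpha_i)=i$ and $f(\beta_i)=i-\sigma$ for all $i$.
\end{itemize}
Every flow has a height function. Let $f(F)$ be the net flow crossing, from right to left, a curve from $\alpha_0$ to $F$ that avoids the vertices. Flow conservation makes $f$ well defined, and the unit capacities give (H2). Conditions (H1) and (H3) hold with $\sigma=-f(\beta_0)$, since the flow is periodic and each source and sink carries one unit.

We call this $\sigma$ the \emph{shift} of the flow; for a linkage, the two definitions agree. The shift is a linear function of the flow. In particular, adding a cycle around the annulus with weight $\lambda$ changes the shift by $\lambda$ or $-\lambda$, according to its direction.

\begin{lemma}\label{lem:shift}
Let $\sigma$ be an integer.
\begin{itemize}
\item[(a)] If $H$ has a flow of shift $\sigma$, then it has a linkage of shift $\sigma$.
\item[(b)] Given any linkage of $H$, we can find a linkage of shift $\sigma$, or decide that there is none, in linear time.
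\end{itemize}
\end{lemma}
\begin{proof}
(a) Rounding down preserves (H1)--(H3), so there is an integral height function $f$ of shift $\sigma$. Let $E_i=\partial\{F: f(F)\ge i\}$. By (H2), the edges of $E_i$ separate height $i-1$ from height $i$, and no vertex meets two different sets $E_i$. By (H1), $\tau E_i=E_{i+p}$. Hence $E_1,\ldots,E_p$ project injectively onto disjoint subgraphs of $H$; in particular, they are finite. By Observation~\ref{obs:parity} and (H3), the vertices of odd degree in $E_i$ are exactly $a_i$ and $b_{i+\sigma}$. So $E_i$ contains a path between them, and these paths form the linkage.

(b) Let the given linkage have height function $h$ and shift $\sigma_0$, and put $\theta=\sigma_0-\sigma$. We look for an integral height function $f=h+u$ of shift $\sigma$. Condition (H1) says that $u$ is a function on the faces of $H$ itself. Condition (H3) says that $u(\alpha_i)=0$ and $u(\beta_i)=\theta$. Condition (H2) says that each vertex $v$ can be given a value $f(v)$ with $f(v)\le f(F)\le f(v)+1$ for all faces $F$ at $v$. Write $f(v)=h(v)+u(v)$, where $h(v)$ is the least value of $h$ on these faces. For each corner $(v,F)$ of $H$, the constraints become
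\[
u(v)\le u(F)+\varepsilon \quad\text{and}\quad u(F)\le u(v)+1-\varepsilon,\qquad\text{where } \varepsilon=h(F)-h(v).
\]
Here $\varepsilon=1$ if $v$ is on a path of the given linkage and the corner is on its right, and $\varepsilon=0$ otherwise.

Create an arc $F\to v$ of length $\varepsilon$ and an arc $v\to F$ of length $1-\varepsilon$. Suppose that $\theta\ge0$, and let $d$ be the distance from the set of faces $\alpha_i$. Every solution satisfies $u\le d$. So there is no solution unless $d(\beta_i)\ge\theta$ for all $i$, and in that case $u=\min(d,\theta)$ is one. If $\theta<0$, measure $d$ from the faces $\beta_i$ and use $u=\min(\theta+d,0)$ in the same way. The lengths are $0$ and $1$, so $d$ is computed in linear time. From $u$ and the given linkage we read off the edges across which $f$ changes. As in (a), a graph search along these edges finds the paths.
\end{proof}

\section{Constructing Shortcuts for a Long Ring}\label{sec:shortcuts}
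In this section, we fix a long ring $\langle C_1,\ldots,C_\ell\rangle$ and construct fewer than $2w$ shortcuts, one of which is safe to delete. We write $C_j'=C_{\ell+1-j}$ for the $j$th cycle from the inside. Let $A$ be a closed annulus slightly larger than the one between $C_1$ and $C_1'$, containing no further vertex. When we consider the part of a graph inside $A$, we regard the points where edges cross the boundary of $A$ as vertices.

\subsection{Traversing Segments and Visitors}
A $T$-linkage meets $A$ in disjoint paths, called its \emph{segments}. Each segment meets the boundary of $A$ exactly at its two ends. A segment that does not traverse $A$ is a \emph{visitor}. It is an \emph{outer} or an \emph{inner} visitor according to the boundary curve containing its ends.

\begin{lemma}\label{lem:tame}
Let $G_0$ be a subgraph of $G$ containing $C_1,\ldots,C_\ell$. If $G_0$ has a $T$-linkage, then it has one with fewer than $w$ traversing segments, in which no visitor meets the closed annulus between $C_{2w}$ and $C_{2w}'$.
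\end{lemma}
\begin{proof}
Call an edge \emph{costly} if it lies on none of $C_1,\ldots,C_\ell$, and choose a $T$-linkage $\mathcal P$ of $G_0$ with the fewest costly edges. We claim that fewer than $w$ segments meet all of $C_1,\ldots,C_w$.

Suppose that $w$ segments $S_1,\ldots,S_w$ do. Take the union of $\mathcal P$ and the cycles $C_j$ that it meets. Partition the vertices of each such cycle into subpaths, each containing exactly one component of $\mathcal P\cap C_j$, and contract these subpaths. In the resulting planar graph $M$, the images of the segments are disjoint, and so are the images of the cycles. The images of the $w$ sets $S_j\cup C_j$ are connected and pairwise intersect. By the Helly property of subtrees, every tree decomposition of $M$ has a bag meeting all of them. No vertex lies in three of them, so this bag has at least $w/2$ vertices. Thus $M$ has treewidth at least $82k^{3/2}2^k$.

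By Theorem~\ref{thm:adler}, some $T$-linkage of $M$ avoids a vertex. Every vertex of $M$ is incident to a costly edge of $\mathcal P$, and $M$ has no other costly edges. Undoing the contractions therefore gives a $T$-linkage with fewer costly edges than $\mathcal P$. This proves the claim, and in particular the bound on traversing segments.

By the claim, the outer visitors meeting $C_w$ can be listed as $P_1,\ldots,P_r$ with $r<w$. Each $P_i$, together with an arc of the outer boundary, bounds a closed disk $\Delta_i\subseteq A$. Choose the order so that $\Delta_i\subsetneq\Delta_j$ implies $i<j$. For $i=1,\ldots,r$ in turn, cut $\Delta_i$ along $C_{w+i}$ and take the part next to the boundary arc. It is bounded by this arc and a path in $P_i\cup C_{w+i}$ that does not enter the interior of $C_{w+i}$. Replace $P_i$ by this path.

The new path lies in $\Delta_i$. Any other segment meeting $\Delta_i$ is an outer visitor inside $\Delta_i$, which either misses $C_w$ or has been replaced already. Such a visitor misses both $P_i$ and $C_{w+i}$, so we still have a $T$-linkage. In the end, no outer visitor reaches $C_{2w}$. The claim and the replacement apply symmetrically to the inner visitors.
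\end{proof}

\subsection{Slack and Tight Shortcuts}
\paragraph{The Slack Shortcut.}
Fix an outward curve $\gamma$ starting on $C_1'$, and let $y$ be its vertex on $C_L'$. Let $Z$ be the set of vertices $z$ of $C_L'$ with $\rdist(y,z)>2w$. By augmenting paths, we compute a largest family $\mathcal Q$ of at most $w$ disjoint paths from $C_1$ to $C_1'$ in $G-Z$. Let $D^*$ consist of the edges that are drawn strictly between $C_L$ and $C_L'$ and are not used by $\mathcal Q$.

\begin{lemma}\label{lem:slack}
The set $D^*$ is a shortcut. Moreover, if $p\le w$ disjoint paths of $G$ traverse $A$, then $|\mathcal Q|\ge p$.
\end{lemma}
\begin{proof}
From any vertex of $C_1'$, follow an outward curve to $C_L'$. If $\mathcal Q$ is empty, we can go on to $C_L$ through one face of $G-D^*$. Otherwise, let $Q$ be a subpath of a path of $\mathcal Q$ that runs from $C_L'$ to $C_L$ strictly between these cycles. In $G-D^*$, only edges of $\mathcal Q$ leave $C_L'$ on its outer side. So we can move along this side to the first vertex of $\mathcal Q$ without meeting the graph. Neither this vertex nor the first vertex of $Q$ is in $Z$, so they are joined through $y$ by a radial curve of complexity at most $4w$. The internal vertices of $Q$ have degree two in $G-D^*$, so we can then run alongside $Q$ to $C_L$. We finish with an outward curve. The total complexity is at most $2L+4w\le 3L$.

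Suppose now that $|\mathcal Q|<p$. By Menger's theorem and Observation~\ref{obs:noose}, some noose around $A$ has fewer than $p$ vertices outside $Z$. It meets the $p$ traversing paths, so it contains a vertex of $Z$. It also meets $\gamma$, prolonged to the boundary of $A$, at some point $x$. The arc of the noose from $x$ to the first vertex $z\in Z$ has complexity at most $w$, and it meets every cycle of the ring from $x$ to $C_L'$. The arc of $\gamma$ from $x$ to $y$ has just one vertex on each of these cycles, so its complexity is also at most $w$. Hence $\rdist(y,z)\le2w$, a contradiction.
\end{proof}

\paragraph{The Tight Shortcuts.}
We call the annulus between $C_1$ and $C_L$ and the annulus between $C_1'$ and $C_L'$ the two \emph{end zones}. Using at most $w$ augmentations and Observation~\ref{obs:noose}, we find a noose of minimum complexity around each end zone, provided that this minimum is less than $w$. Call these nooses $N$ and $N'$, respectively, and let $A'$ be the closed annulus between them. We continue only if both exist, they have the same complexity $q\ge1$, and $q$ disjoint paths traverse $A'$.

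We compute such paths. They form a linkage of the part of $G$ in $A'$, say of shift $\sigma_0$. For each integer $\sigma$ with $|\sigma-\sigma_0|<q$, we use Lemma~\ref{lem:shift}(b) to find a linkage $\mathcal Q_\sigma$ of shift $\sigma$, if there is one. Let $D_\sigma$ consist of the edges in $A'$ not used by $\mathcal Q_\sigma$.

Each $D_\sigma$ is a shortcut. Indeed, an outward curve from a vertex of $C_1'$ meets $N'$ before $C_L'$, and meets $N$ after $C_L$. Between these two points, we instead follow $N'$ to a path of $\mathcal Q_\sigma$, run alongside this path, and follow $N$. The resulting complexity is at most $2L+2w\le 3L$.

\subsection{One of the Shortcuts Is Safe}
The next lemma is the outcome of this section.

\begin{lemma}\label{lem:safe}
For a long ring, we can compute fewer than $2w$ shortcuts in $O(wn)$ time so that the following holds. Let $G_0$ be a subgraph of $G$ that agrees with $G$ on the closed annulus between $C_1$ and $C_\ell$. If $G_0$ has a $T$-linkage, then so does $G_0-D$ for one of these shortcuts $D$.
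\end{lemma}
\begin{proof}
We take $D^*$ and the sets $D_\sigma$; their number and the running time follow from the construction. Let $\mathcal P$ be a $T$-linkage of $G_0$ as in Lemma~\ref{lem:tame}, with $p<w$ traversing segments. If $p=0$, then $\mathcal P$ avoids $D^*$. So assume that $p\ge1$.

\medskip\noindent
\emph{Case 1: around each end zone there is a noose of $G$ of complexity at most $p$.}
Every traversing segment meets $N$ and $N'$. Hence both nooses have exactly $p$ vertices, each traversing segment meets each of them once, and no visitor meets them. So the part of $\mathcal P$ in $A'$ is a linkage, say of shift $\sigma_1$. Convex combinations of linkages give flows of all shifts between $\sigma_0$ and $\sigma_1$. One of these shifts is an integer $\sigma\equiv\sigma_1\pmod p$ with $|\sigma-\sigma_0|<p$. By Lemma~\ref{lem:shift}, $\mathcal Q_\sigma$ exists. It joins the same pairs as the part of $\mathcal P$ in $A'$, and substituting it for that part gives a $T$-linkage of $G_0-D_\sigma$.

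\medskip\noindent
\emph{Case 2: around some end zone there is no such noose.}
The argument is the same for both zones, so let it be the zone between $C_1$ and $C_L$. Take the ends of the traversing segments as sources and sinks. Let $H$ be the part of $G_0-D^*$ in $A$, with the visitors and all other boundary vertices removed. Note that $H$ agrees with $G$ on the closed annulus between $C_{2w}$ and $C_L$, and on the one between $C_{2w}'$ and $C_L'$. Call the $w^2$ cycles $C_j$ with $3w\le j<L-w$ \emph{reserved}. Give capacity $p/(p+1)$ to their vertices, and capacity $1$ to all other vertices.

We claim that every vertex cut between the sources and the sinks of $H$ has capacity at least $p$. A source or sink in the cut can be replaced by its unique neighbor. So by Observation~\ref{obs:noose}, it suffices to consider the vertices of a noose $J$ of $H$ around $A$. If $J$ has at least $p+1$ vertices, its capacity is at least $p$. Suppose that it has at most $p$ vertices.
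\begin{itemize}
\item \emph{$J$ has exactly $p$ vertices.} As $p<w$, it misses some $C_i$ and some $C_j'$ with $2w\le i,j<3w$. These two cycles split $A$ into three annuli, and $J$ goes around one of them. Each of the three is traversed by $p$ disjoint paths of $H$. For the first and the last, take initial and final parts of the traversing segments. For the middle one, take subpaths of $\mathcal Q$. There are at least $p$ of them by Lemma~\ref{lem:slack}, and they avoid $D^*$ and the visitors.
\item \emph{$J$ meets no reserved cycle.} If it met a reserved $C_j$, then, having fewer than $w$ vertices, it would lie strictly between $C_{j-w}$ and $C_{j+w}$. There $H$ agrees with $G$, so $J$ would be a noose excluded by the assumption of Case~2.
\end{itemize}
Thus $J$ has capacity $p$, and the claim holds.

By the max-flow min-cut theorem, $H$ has a flow that respects these capacities. To this flow we may add all reserved cycles, in a common direction of our choice and with any common weight up to $1/(p+1)$. The shifts obtained in this way fill an interval of length $2w^2/(p+1)>p$. This interval contains an integer congruent modulo $p$ to the shift of the traversing segments. By Lemma~\ref{lem:shift}(a), $H$ has a linkage joining the same pairs as these segments. Substituting it for them gives a $T$-linkage of $G_0-D^*$.
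\end{proof}

\section{Solving an Instance with Nearby Terminals}\label{sec:close}
In this section, we assume that any two terminals of $G$ are at radial distance at most $r$. We treat each component separately, so we may again assume that $G$ is connected. We view it as drawn on the sphere.

\subsection{Construction of a Small Graph}
Let $R$ be the radial graph of $G$. A breadth-first search gives a subtree $S$ of $R$ with $O(kr)$ edges that contains all terminals. Cutting the sphere open along $S$ produces a closed disk, in which $G$ and $R$ become graphs $\gcut$ and $\rcut$. The nodes of $\rcut$ are the vertices and the faces of $\gcut$. The boundary of the disk is a cycle $B$ of $\rcut$ of length $b=O(kr)$.

For every two nodes of $B$, choose a shortest path between them in $\rcut$. It has at most $b$ edges, since $B$ itself connects the two nodes. Let $\Lambda\subseteq R$ be the union of $S$ and the images of the chosen paths. It is a connected plane graph with $O(b^3)$ edges.

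We define the plane graph $\gsmall$ as follows. Start with the vertices of $G$ on $\Lambda$. If a face of $\Lambda$ has $m$ corners at such vertices, draw an $m\times m$ grid inside it, and join these corners in order to the $m$ vertices of the first row. The graph $\gsmall$ has $O(b^6)$ vertices, and it meets $\Lambda$ only at vertices of $G$. The construction takes $b^{O(1)}n$ time.

\begin{lemma}\label{lem:grid}
If $G$ has a $T$-linkage, then so does $\gsmall$.
\end{lemma}
\begin{proof}
View a face of $\Lambda$ as a closed disk with the corners $1,\ldots,m$ as distinct boundary points. The edges of the $T$-linkage in this face form disjoint paths in the disk. The sets of corners on these paths are disjoint and do not interleave. If such a set has minimum $x$ and maximum $y$, connect it in the grid using row $y-x$ from column $x$ to column $y$, and the columns of its members up to that row. If the ranges of two sets overlap, then one set lies between two consecutive members of the other. It therefore uses a lower row and avoids the columns of the other. So these trees are disjoint. Doing this in every face gives $k$ disjoint connected subgraphs of $\gsmall$, the $i$th of which contains $s_i$ and $t_i$.
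\end{proof}

\subsection{Recovering a Linkage of $G$}
For the converse, we label the radial graph with the nodes of a tree. A \emph{homomorphism} maps adjacent nodes to adjacent nodes. For a tree $\mathcal T$, let $\mathcal T^+$ be obtained by attaching an infinite ray to one node of $\mathcal T$.

\begin{lemma}\label{lem:extend}
Let $f_0$ be a homomorphism from $B$ onto a tree $\mathcal T$ such that $\dist_{\mathcal T}(f_0(x),f_0(y))\le\dist_{\rcut}(x,y)$ for all nodes $x,y$ of $B$. Then $f_0$ extends to a homomorphism $f:\rcut\to\mathcal T^+$, which can be computed in $b^{O(1)}n$ time.
\end{lemma}
\begin{proof}
Root $\mathcal T^+$ at the infinite end of the ray, and assign integer depths that decrease by one from child to parent. For a node $z$ of $\rcut$, choose $x\in B$ maximizing
\[
\depth(f_0(x))-\dist_{\rcut}(x,z),
\]
and let $f(z)$ be the ancestor of $f_0(x)$ at this depth. If $z\in B$, the hypothesis allows the choice $x=z$, and we make it. One breadth-first search from each node of $B$ gives all the distances needed.

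Let $z$ and $z'$ be adjacent, with choices $x$ and $x'$. Both graphs are bipartite, so the parity of the displayed quantity does not depend on $x$. It follows that the depths of $f(z)$ and $f(z')$ differ by exactly one. If neither were an ancestor of the other, we would have
\[
\dist_{\mathcal T}(f_0(x),f_0(x'))\ \ge\ \dist_{\rcut}(x,z)+2+\dist_{\rcut}(z',x')\ >\ \dist_{\rcut}(x,x'),
\]
contrary to the hypothesis. Hence $f(z)$ and $f(z')$ are adjacent.
\end{proof}

\begin{lemma}\label{lem:lift}
Given a $T$-linkage of $\gsmall$, we can compute a $T$-linkage of $G$ in $b^{O(1)}n$ time.
\end{lemma}
\begin{proof}
Cutting along $S$ breaks the given $T$-linkage into disjoint paths in the disk, which we call \emph{pieces}. Every vertex of $\gcut$ on $B$ that lies on none of them becomes a one-point piece. Each piece meets $B$, since the terminals lie on $S$. The pieces divide the disk into \emph{regions}. Let $\mathcal T$ be the graph whose nodes are the pieces and the regions, where a piece is adjacent to the regions it touches. This is a tree: a piece $c$ cuts the disk into one part for each arc of $B\setminus c$, and it touches one region in each part. Let $f_0$ map each node of $B$ to the piece or region containing it.

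The shortest path chosen for $x,y\in B$ meets the pieces only at vertices of $\gcut$. So consecutive nodes of this path lie in equal or adjacent nodes of $\mathcal T$. This verifies the hypothesis of Lemma~\ref{lem:extend}, and we obtain an extension $f$. By bipartiteness, $f$ maps no face to a piece.

We claim that, for each piece $c$, the vertices of $c\cap B$ lie in one component $G_c$ of $\gcut[f^{-1}(c)]$. Let $a\neq a'$ be the ends of an arc of $B\setminus c$. Let $K$ be the component of $\mathcal T^+-c$ containing the image of this arc; no other node of $B$ is mapped into $K$. Let $U$ be the set of faces of $\gcut$ mapped into $K$. By Observation~\ref{obs:parity}, the vertices of odd degree in $\partial U$ are exactly $a$ and $a'$, so $\partial U$ contains a path between them. For every vertex $v$ of this path, $f(v)$ has a neighbor in $K$ and a neighbor outside $K\cup\{c\}$. This forces $f(v)=c$, which proves the claim.

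The graphs $G_c$ are connected and disjoint, and $G_c$ meets $B$ exactly where $c$ does. Replace every piece $c$ by $G_c$, and glue the disk back along $S$. The $k$ given paths become disjoint connected subgraphs of $G$, the $i$th of which contains $s_i$ and $t_i$. A search in each of them gives the $T$-linkage.
\end{proof}

Applying Theorem~\ref{thm:schrijver} to $\gsmall$ and using Lemmas~\ref{lem:grid} and~\ref{lem:lift}, we obtain the result of this section.

\begin{lemma}\label{lem:close}
If any two terminals are at radial distance at most $r$, we can find a $T$-linkage, or decide that there is none, in $(kr)^{O(1)}n+(kr)^{O(k)}$ time.
\end{lemma}

It remains to put Lemmas~\ref{lem:rings}, \ref{lem:safe} and~\ref{lem:close} together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the rings of Lemma~\ref{lem:rings} and the shortcuts of Lemma~\ref{lem:safe}. There are at most $(2w)^{4k}=2^{O(k^2)}$ ways to choose one shortcut per ring. For each choice, delete the chosen shortcuts from $G$. The terminals are then at radial distance $O(kL)=2^{O(k)}$, so Lemma~\ref{lem:close} solves the remaining instance in $2^{O(k)}n+2^{O(k^2)}$ time. The total time is $2^{O(k^2)}n$.

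Any $T$-linkage found in this way is a $T$-linkage of $G$. Conversely, suppose that $G$ has a $T$-linkage. The rings occupy disjoint annuli, so we can apply Lemma~\ref{lem:safe} to them one after another. This shows that a $T$-linkage survives for at least one choice of shortcuts.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adler} I.~Adler, S.~G. Kolliopoulos, P.~K. Krause, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos. Irrelevant vertices for the planar disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 122:815--843, 2017. arXiv:1310.2378.

\bibitem{baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{cho} K.~Cho, E.~Oh, and S.~Oh. Parameterized algorithm for the disjoint path problem on planar graphs: Exponential in $k^2$ and linear in $n$. In \emph{Proc. SODA}, 2023. arXiv:2211.03341.

\bibitem{cow} K.~Cho, E.~Oh, and S.~Wiederrecht. Linear-time FPT algorithm for surface disjoint paths via surface cutting. arXiv:2609.29324, 2026.

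\bibitem{cdv} \'E.~Colin de Verdi\`ere and A.~Schrijver. Shortest vertex-disjoint two-face paths in planar graphs. \emph{ACM Trans. Algorithms}, 7(2), Article 19, 2011.

\bibitem{cygan} M.~Cygan, D.~Marx, M.~Pilipczuk, and M.~Pilipczuk. The planar directed $k$-vertex-disjoint paths problem is fixed-parameter tractable. In \emph{Proc. FOCS}, 2013.

\bibitem{gst} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Inform. Process. Lett.}, 13(3):107, 1981.

\bibitem{lok} D.~Lokshtanov, P.~Misra, M.~Pilipczuk, S.~Saurabh, and M.~Zehavi. An exponential time parameterized algorithm for planar disjoint paths. In \emph{Proc. STOC}, 2020. arXiv:2103.17041.

\bibitem{lynch} J.~F. Lynch. The equivalence of theorem proving and the interconnection problem. \emph{ACM SIGDA Newsletter}, 5(3), 1975.

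\bibitem{reed} B.~Reed. Rooted routing in the plane. \emph{Discrete Appl. Math.}, 57:213--227, 1995.

\bibitem{rww} H.~Ripphausen-Lipa, D.~Wagner, and K.~Weihe. Linear-time algorithms for disjoint two-face paths problems in planar graphs. \emph{Internat. J. Found. Comput. Sci.}, 7(2), 1996.

\bibitem{rs6} N.~Robertson and P.~D. Seymour. Graph minors. VI. Disjoint paths across a disc. \emph{J. Combin. Theory Ser. B}, 41(1):115--138, 1986.

\bibitem{rs13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63(1):65--110, 1995.

\bibitem{schrijver} A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph. \emph{SIAM J. Comput.}, 23(4):780--788, 1994.

\bibitem{wz} M.~W{\l}odarczyk and M.~Zehavi. Planar disjoint paths, treewidth, and kernels. In \emph{Proc. FOCS}, 2023. arXiv:2307.06792.
\end{thebibliography}

\end{document}
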